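\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.8]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\Gq}{\mathcal{G}r}
\newcommand{\Gg}{\underline{\mathbf{Gr}}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\fred}{f_{\mathrm{red}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Two dimensional Grassmannians for arbitrary groups and flags]{Two dimensional affine Grassmannians for arbitrary groups and arbitrary flags}
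\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maffei, Melani and Vezzosi attach five Grassmannians to the double loop group $G\ls{x}\ls{y}$. For solvable $G$ they show that the defining presheaf quotients are ind-affine ind-schemes, and therefore sheaves. We prove that all five presheaf quotients are fpqc sheaves for \emph{every} smooth affine group $G$, and that they classify bundles with a trivialization over every test ring, with no sheafification. This includes the affine Grassmannian of the loop group, whose geometric description was left open. The results hold at \emph{every} flag on a smooth surface, the divisor being allowed to be singular or non-reduced. In this generality the Grassmannians are ind-affine ind-schemes exactly when $G^0$ is solvable. We also show that bundles on $R\ls{x}\ls{y}$ do not satisfy Zariski descent in $R$.
\end{abstract}

\maketitle
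\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field and $G$ a smooth affine $k$-group, with identity component $G^0$. The presheaf $R\mapsto G(R\ls{t})/G(R\ps{t})$ on commutative $k$-algebras has three basic properties.
\begin{enumerate}
\item It is an fpqc sheaf.
\item It classifies $G$-bundles on the formal disc with a trivialization off the origin.
\item It is an ind-scheme, ind-affine when $G$ is solvable.
\end{enumerate}
For the sheafified quotient these facts are classical. That no sheafification is needed is a theorem of \v{C}esnavi\v{c}ius \cite[Theorem 3.4]{Ces}, extended to non-reductive groups in \cite[Corollary 1.3]{MMV}.

Maffei, Melani and Vezzosi \cite{MMV} study five analogs of this quotient in two variables. Their main theorem says that, \emph{for solvable $G$}, the five presheaves are ind-affine ind-schemes, and hence fppf sheaves. They also attach five geometric Grassmannians to a flag $Z\subset D\subset X$, where $X$ is a smooth quasi-projective surface, $D$ is an effective Cartier divisor and $Z$ is finite. \emph{For smooth $D$}, and after sheafification, they identify \emph{four} of them with the corresponding quotients. For the fifth, the Grassmannian of the loop group, they obtain a bijection on $k$-points for some groups, and they ask for the general case.

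The ind-representability of all five does not extend to reductive groups (see \cite[Corollary 4.7]{Iv}). The purpose of this paper is to show that (1) and (2) hold with no restriction on the group or on the flag, and that the ind-affine representability theorem holds at every flag.

\medskip
Everything is a product over the points of $Z$, so let $Z$ be a point. Choose formal coordinates $x,y$ at $Z$ and an equation $f\in k\ps{x,y}$ of $D$, with $x\nmid f$. For a $k$-algebra $R$ put
\begin{equation}\label{eq:rings}
\begin{gathered}
S=R\ps{x,y},\qquad A=S[1/f],\qquad O=\varprojlim_n\,(S/f^n)[1/x],\\
K=O[1/f],\qquad O^{(2)}=S+fO .
\end{gathered}
\end{equation}
The five \emph{quotient Grassmannians} are the presheaves whose values on $R$ are
\begin{equation}\label{eq:five}
\begin{gathered}
\Gq^L=\frac{G(K)}{G(A)},\qquad {}^L\Gq=\frac{G(K)}{G(O)},\qquad
\Gq^{\mathrm{big}}=\frac{G(K)}{G(S)},\\
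\Gq^J=\frac{G(O)}{G(S)},\qquad \Gq^{(2)}=\frac{G(K)}{G(O^{(2)})}.
\end{gathered}
\end{equation}
If $D$ is smooth we can take $f=y$. Then $A=R\ps{x}\ls{y}$, $O=R\ls{x}\ps{y}$ and $K=R\ls{x}\ls{y}$, and \eqref{eq:five} is the list of \cite[Definition 1.5]{MMV}. Our main result is the following.

\medskip
\noindent\textbf{Theorem A.} (see Theorems \ref{thm:sheaf} and \ref{thm:solvable}, and Proposition \ref{prop:notaffine})
Let $G$ be any smooth affine $k$-group, let $f$ be arbitrary as above, and let $\Gq$ be any of the presheaves \eqref{eq:five}. Then
\begin{enumerate}
\item[(i)] $\Gq$ is a sheaf for the fpqc topology;
\item[(ii)] $\Gq$ is an ind-affine ind-scheme if and only if $G^0$ is solvable.
\end{enumerate}

\medskip
The main theorem of \cite{MMV} is the case where $G$ is solvable and $f=y$. Both parts of Theorem A depend on the following comparison.

\medskip
\noindent\textbf{Theorem B.} (see Theorem \ref{thm:comparison})
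For every $G$, every $f$ and each of the five Grassmannians, the natural map $\Gq(R)\to\Gg(R)$ to the geometric Grassmannian is an equivalence for every $k$-algebra $R$. Neither side is sheafified.

\medskip
For $\Gq^L$ and $f=y$, this says that a $G$-bundle on $R\ps{x}\ls{y}$ is trivial as soon as it becomes trivial over $R\ls{x}\ls{y}$. This answers the first question in the list of future directions of \cite{MMV}. Neither the smoothness of $G$ nor that of $X$ can be dropped from Theorem B (Remark \ref{rem:sharp}).

The case of $\Gq^L$ is the substantial one. We deduce it from a result on the punctured formal plane $U_R=\Spec R\ps{x,y}\smallsetminus V(x,y)$, in which no flag appears. By an \emph{arc} we mean a nonzero pair $\gamma\in (tk\ps{t})^2$. It defines a map $\Spec R\ls{t}\to U_R$.

\medskip
\noindent\textbf{Theorem C.} (see Theorem \ref{thm:arcs})
A $G$-bundle on $U_R$ that is trivial along one arc is trivial along every arc. It is also trivial on $\Spec R\ps{x,y}[1/h]$ for every nonzero non-unit $h\in k\ps{x,y}$.

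\medskip
Theorems A and B give at once the following extension of \cite[Corollary D]{MMV}.

\medskip
\noindent\textbf{Corollary D.} Let $X$ be a smooth quasi-projective surface, $D$ any effective Cartier divisor, and $Z\subset D$ a nonempty finite subscheme. For every smooth affine $G$, the five geometric Grassmannians of $(X,D,Z)$ are fpqc sheaves of sets. Each of them is an ind-affine ind-scheme if and only if $G^0$ is solvable.

\medskip
One might hope to obtain the sheaf property from descent for bundles on each of the rings \eqref{eq:rings}. Whether such descent holds is left open in \cite[Remark 2.11]{MMV}. It does not.

\medskip
\noindent\textbf{Theorem E.} (see Theorem \ref{thm:nodescent})
If $G^0$ is not solvable, then $G$-bundles on $R\ps{x}\ls{y}$, and $G$-bundles on $R\ls{x}\ls{y}$, fail to satisfy Zariski descent in $R$, already for $R=k[u]$.

\medskip
In particular Drinfeld's descent theorem for vector bundles on $R\ls{t}$ \cite[Theorem 3.11]{Dr} does not extend to iterated Laurent series.

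\medskip
\noindent\textbf{Future directions.} Theorem A(ii) is about ind-affine ind-schemes. We make no claim about representability by other ind-schemes when $G^0$ is not solvable. We also do not know whether Theorem B has an analog in three variables, for instance for $R\ps{x}\ls{y}\ls{z}\subset R\ls{x}\ls{y}\ls{z}$.

\medskip
\noindent\textbf{Related works.} The geometric Grassmannians of \cite{MMV} originate in \cite{HMV}. The method of proving triviality by extending a bundle to $\mP^1$ and applying a theorem of \v{C}esnavi\v{c}ius and Fedorov \cite{CF} is that of \cite{Ces}. Our task is to construct the extension. For this we use the matrix factorization and Weierstrass arguments of formal patching, as in \cite{HH}. We also make the surface itself the base of a relative line, as is done in work on the Grothendieck--Serre conjecture going back to \cite{CTO}.

The descent input is due to Drinfeld \cite{Dr} and Mathew \cite{Mat}. Its consequence for punctured formal neighborhoods is noted in \cite{HMV} and \cite[Remark 2.11]{MMV}. For ${}^L\Gq$ and $f=y$, Theorem A(i) follows directly from \cite{Ces} and \cite{Dr}, and Theorem B is contained in the proof of \cite[Theorem 2.14]{MMV}. Section \ref{sec:solvable} uses the normal forms found in \cite{MMV} for $f=y$. The example behind Theorem E is in the spirit of Deligne's meromorphic bundles without a lattice (see \cite{Mal} for this problem), and of Sheldon's comparison of fraction fields of power series rings \cite{Sh}.

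\section{Quotient and geometric Grassmannians at an arbitrary flag}

\subsection{Preliminaries}
All rings are commutative $k$-algebras, with no finiteness assumption. A \emph{bundle} is a $G$-torsor, and $\Bun(Y)$ or $\Bun(B)$ is the groupoid of bundles on a scheme $Y$ or a ring $B$. An \emph{ind-affine ind-scheme} is a functor on rings which is a filtered colimit of affine schemes along closed immersions. As in \cite{MMV}, the index set may be uncountable.

We will use the following known results.

\begin{enumerate}
\item[(F1)] If $B$ is complete and separated for a finitely generated ideal $I$, then $\Bun(B)\simeq\varprojlim\Bun(B/I^n)$. By smoothness, every section of a bundle over $B/I$ lifts to $B$. (See for instance the proof of \cite[Proposition 1.6]{Ces}.)
\item[(F2)] (\cite{BL}, \cite[Lemma 2.2.11]{BC}) Let $B\to B'$ be a ring map. Let $q\in B$ be a nonzerodivisor in $B$ and in $B'$, with $B/q^n\simeq B'/q^n$ for all $n$. Then
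\[\Bun(B)\simeq\Bun(B[1/q])\times_{\Bun(B'[1/q])}\Bun(B').\]
\item[(F3)] (\cite[Theorem 4.2]{CF}) Let $H$ be a split connected reductive group and $B$ any ring. An $H$-torsor on $\mP^1_B$ which is trivial along $t=\infty$ is trivial on $\mA^1_B$, and in particular along $t=0$.
\item[(F4)] (\cite[Theorem 7.8]{Mat}) Let $J$ be a finitely generated ideal of a ring $\Lambda$. For a $\Lambda$-algebra $B$, let $\widehat B$ be its derived $J$-completion. Then perfect complexes, and vector bundles, on $\Spec\widehat B\smallsetminus V(J)$ satisfy fpqc descent in $B$.
\end{enumerate}
We apply (F4) only when $J$ is generated by a $B$-regular sequence. In that case $\widehat B$ is the usual completion.

Let $\overline G$ be the quotient of $G$ by the unipotent radical of $G^0$.

\begin{lem}\label{lem:P1}
Let $B$ be any ring.
\begin{enumerate}
\item[(i)] A bundle on $B$ is trivial if the induced $\overline G$-torsor is trivial.
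\item[(ii)] A bundle on $\mP^1_B$ which is trivial along $t=\infty$ is trivial along $t=0$.
\item[(iii)] A bundle on $B\ps{t}$ which is trivial over $B\ls{t}$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The bundle reduces to the unipotent radical. This is an iterated extension of copies of $\Ga$, so its torsors on affine schemes are trivial.

(ii) Let $E$ be the bundle. A trivialization along $\infty$ gives a section of the finite \'etale cover $E/G^0$ along $\infty$. Finite \'etale covers of $\mP^1_B$ come from $B$, so this section extends to $\mP^1_B$. Its preimage in $E$ is a $G^0$-torsor which is trivial along $\infty$. Now apply (F3) to $\overline G{}^0$, and then (i).

(iii) By (F2) the bundle extends to a bundle on $\mP^1_B$ which is trivial off $t=0$. Apply (ii) and (F1).
\end{proof}

\subsection{The rings attached to a flag}
Let $f\in k\ps{x,y}$ be a nonzero non-unit. After a linear change of coordinates, $x\nmid f$. After multiplying by a unit, $f$ is a Weierstrass polynomial: it is monic of degree $d\ge1$ in $y$, and $f\equiv y^d \bmod x$. We regard the rings \eqref{eq:rings} as functors of $R$, and write $S(R)$, $O(R)$, and so on when $R$ needs to be named.

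By Weierstrass division, $1,y,\dots,y^{d-1}$ is a basis of $S$ over the power series ring $R\ps{x,f}$. So, as $R\ps{x,f}$-modules and functorially in $R$,
\begin{equation}\label{eq:coordinates}
\begin{gathered}
S=R\ps{x}\ps{f}^{\,d},\qquad A=R\ps{x}\ls{f}^d,\qquad O=R\ls{x}\ps{f}^{\,d},\\
K=R\ls{x}\ls{f}^d,\qquad O^{(2)}=\big(R\ps{x}+fR\ls{x}\ps{f}\big)^d .
\end{gathered}
\end{equation}
In particular all five rings are subrings of $K$, we have $O\cap A=S$, and $O^{(2)}=O\times_{O/f}S/f$.

Let $p_1,\dots,p_r$ be the distinct irreducible Weierstrass factors of $f$, and put $\fred=p_1\cdots p_r$. The normalization of $k\ps{x,y}/p_i$ is isomorphic to $k\ps{t}$. The images of $x$ and $y$ in it form an arc $\gamma_i$, which we call a \emph{branch} of $f$.

\begin{lem}\label{lem:branches}
The branches induce an isomorphism $O/\fred\simeq R\ls{t}^r$. It lifts to ring isomorphisms $O\simeq R\ls{t}\ps{s}^{\,r}$ and $K\simeq R\ls{t}\ls{s}^r$, functorial in $R$.
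\end{lem}
\begin{proof}
The rings $O$ and $K$ depend only on $\fred$. For $i\ne j$ the ideal $(p_i,p_j)$ contains a power of $x$. By the Chinese remainder theorem we may therefore assume that $f$ is irreducible, with branch $\gamma$. Tensoring $(k\ps{x,y}/f)[1/x]\simeq k\ls{t}$ with $R\ps{x}$ over $k\ps{x}$ gives $O/f\simeq R\ls{t}$.

The partial derivatives of $f$ are not both zero, since $k$ is perfect and $f$ is irreducible. They have degree less than $d$ in $y$, so one of them is not divisible by $f$. Let $v\in k^2$ be the corresponding coordinate vector. The substitution $(x,y)\mapsto\gamma(t)+sv$ sends $x$ to a unit of $k\ls{t}\ps{s}$, and sends $f$ to $s$ times a unit. It thus induces a map $O\to R\ls{t}\ps{s}$. This map is bijective on the graded pieces of the $f$-adic filtration, so it is bijective. Inverting $f$ gives the claim for $K$.
\end{proof}

\begin{lem}\label{lem:gluing}
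Restriction gives an equivalence $\Bun(U_R)\simeq\Bun(A)\times_{\Bun(K)}\Bun(O)$.
\end{lem}
\begin{proof}
Apply (F2) to $S[1/x]\to O$ and $q=f$. Then glue along the Zariski cover $U_R=\Spec S[1/x]\cup\Spec A$.
\end{proof}

\subsection{Definition of the Grassmannians}

\begin{defin}\label{def:grass}
Let $(B_0,B_1)$ be one of the five pairs
\[(A,K),\qquad (O,K),\qquad (S,K),\qquad (S,O),\qquad (O^{(2)},K).\]
The associated \emph{quotient Grassmannian} and \emph{geometric Grassmannian} are
\[\Gq(R)=G(B_1)/G(B_0),\qquad\quad \Gg(R)=\Bun(B_0)\times_{\Bun(B_1)}\{*\},\]
where $*$ is the trivial bundle. For the last pair, $\Bun(O^{(2)})$ stands for $\Bun(O)\times_{\Bun(O/f)}\Bun(S/f)$. We decorate $\Gg$ as in \eqref{eq:five}.
\end{defin}

These are the prestacks over $k$ given by \cite[Definition 2.10]{MMV}, before stackification. Indeed, suppose first that $Z$ is a point. By \cite[Proposition 3.2]{MMV}, which makes no assumption on $D$, we may take $X$ affine. The value on $R$ is then obtained by evaluating the fiber functors of \cite[\S2.1]{MMV} on $X\times\Spec R$. This gives the rings \eqref{eq:rings}, the rings $S/f$ and $O/f$, and formal spectra which carry the same bundles by (F1). For finite $Z$ each of these fiber functors is the disjoint union of those attached to the points of $Z$. So the geometric Grassmannian is the product of those at the points, as in the proof of \cite[Proposition 4.2]{MMV}. This is how Corollary D follows from Theorems A and B. For its ``only if'' part, note that Proposition \ref{prop:notaffine} applies to each factor of the product.

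\section{Bundles on the punctured formal plane}

We say that a bundle $E$ on $U_R$ is \emph{trivial along} an arc $\gamma$ if its pullback by $\gamma\colon\Spec R\ls{t}\to U_R$ is trivial. In this section we prove the following result.

\begin{thm}\label{thm:arcs}
For a bundle $E$ on $U_R$ the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is trivial along some arc.
\item[(b)] $E$ is trivial along every arc.
\item[(c)] $E$ is trivial over $S[1/h]$ for every nonzero non-unit $h\in k\ps{x,y}$.
\end{enumerate}
\end{thm}

\subsection{Extension towards infinity}
Put $I=(x,y)$, and consider the rings
\[C_+=S\ps{t}=R\ps{t}\ps{x,y},\qquad C_-=R[t^{-1}]\ps{x,y},\qquad \widehat C=R\ls{t}\ps{x,y}.\]
A monic polynomial $Q\in S[t]$ is \emph{distinguished} if $Q\equiv t^{\deg Q}\bmod I$.

Weierstrass division holds for any $R$. Indeed, suppose that $c\in C_+$ reduces modulo $I$ to $t^m$ times a unit of $R\ps{t}$. The map
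\[C_+\oplus S[t]_{<m}\longrightarrow C_+,\qquad (a,b)\longmapsto ca+b,\]
is bijective modulo $I$. Hence it is bijective, by induction on the degree in $x,y$. Dividing $t^m$ by $c$ shows that $c$ is a unit times a distinguished polynomial. We also get $S[t]/Q\simeq C_+/Q$ for every distinguished $Q$.

Let $C$ be the localization of $C_+$ at all distinguished polynomials. These are units in $\widehat C$, so $C\subset\widehat C$. We have $C/IC=\widehat C/I\widehat C=R\ls{t}$. The ideal $IC$ lies in the Jacobson radical of $C$: for $a\in IC_+$ and $Q$ distinguished, $1+a/Q=(Q+a)/Q$ is a unit of $C$.

For $Q$ distinguished, let $\Gamma_Q\subset C$ be the ring of regular functions on $\mP^1_S\smallsetminus V(Q)$. It consists of the fractions $P/Q^j$ with $P\in S[t]$ and $\deg P\le j\deg Q$. Since $Q/t^{\deg Q}$ is a unit of $C_-$, we have $\Gamma_Q\subset C_-$. Evaluation at $\infty$ is the restriction to $\Gamma_Q$ of the map $C_-\to S$, $t^{-1}\mapsto0$. Inside $\widehat C$ we have
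\begin{equation}\label{eq:intersection}
C\cap C_-=\bigcup_Q\Gamma_Q .
\end{equation}
Indeed, let $P\in C_+$, let $Q$ be distinguished of degree $m$, and suppose $P/Q\in C_-$. Then $P\in C_+\cap t^mC_-=S[t]_{\le m}$.

\begin{lem}\label{lem:extension}
Assume that $G^0$ is reductive. Let $F$ be a bundle on $C$ which is trivial modulo $I$. Then, for some distinguished $Q$, it is the pullback of a bundle $F'$ on $\mP^1_S\smallsetminus V(Q)$ which is trivial along $t=\infty$.
\end{lem}
\begin{proof}
Embed $G$ in $\GL_n$. The quotient $Y=\GL_n/G$ is affine of finite type \cite{Ri}. Fix a section of $F$ over $C/IC$. By Nakayama's lemma it lifts to a section over $C$ of the induced $\GL_n$-torsor. Using this trivialization we view $F$ as a subscheme of $\GL_{n,C}$. It is then the pullback of the $G$-torsor $\GL_n\to Y$ along a point $\xi\in Y(C)$. By (F1) the same section also lifts to
\[e\in F(\widehat C)\subset\GL_n(\widehat C),\qquad e\equiv1\bmod I,\]
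and $\xi=eG$ in $Y(\widehat C)$.

There is a factorization $e=e_+e_-$ with $e_\pm\in\GL_n(C_\pm)$ congruent to $1$ modulo $I$. To see this, denote the homogeneous part of degree $m$ in $x,y$ by a second index. We must solve
\[e_{+,m}+e_{-,m}=e_m-\sum_{0<i<m}e_{+,i}\,e_{-,m-i}\qquad(m\ge1).\]
This can be done recursively, because $R\ls{t}=R\ps{t}+R[t^{-1}]$.

Put $\eta=e_+^{-1}\xi\in Y(C)$. Its image in $Y(\widehat C)$ is $e_-G$, which lies in $Y(C_-)$. So the ring map $\eta^*\colon k[Y]\to C$ takes values in $C\cap C_-$. By \eqref{eq:intersection} it takes values in some $\Gamma_Q$. Thus $\eta$ comes from a morphism $\mP^1_S\smallsetminus V(Q)\to Y$. Let $F'$ be the pullback of $\GL_n\to Y$ along this morphism. Left translation by $e_+$ identifies $F'_C$ with $F$. Finally $e_-$ is a section of $F'$ over $C_-$, and setting $t^{-1}=0$ gives a section along $\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:arcs}}
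The idea is to translate the whole plane along the given arc.

\begin{prop}\label{prop:translation}
Let $E$ be a bundle on $U_R$ which is trivial along the arc $\gamma$. Let $h\in k\ps{x,y}$ be nonzero, with $h(-\gamma(t))=0$. Then $E$ is trivial over $S[1/h]$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:P1}(i) we may replace $G$ by $\overline G$, so that $G^0$ is reductive. Write $\gamma=(\alpha,\beta)$. By symmetry we may assume $\alpha\neq0$. Put
\[x'=x+\alpha(t),\qquad y'=y+\beta(t),\qquad W=\Spec C_+\smallsetminus V(x',y').\]
The substitution $(x,y)\mapsto(x',y')$ defines a map $W\to U_R$. Let $F$ be the pullback of $E$ to $W$. We make two observations.

First, $x'\equiv\alpha(t)\bmod I$, so $x'$ is a unit times a distinguished polynomial. Hence $\Spec C$ maps to $W$. The reduction of $F_C$ modulo $I$ is $\gamma^*E$, which is trivial.

Second, $h=h(x'-\alpha,y'-\beta)$ lies in the ideal $(x',y')$ of $k\ps{x,y,t}$, because $h(-\gamma)=0$. Hence $\Spec C_+[1/h]\subset W$. The restriction of $F|_{C_+[1/h]}$ to $t=0$ is $E|_{S[1/h]}$.

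Let $Q$ and $F'$ be given by Lemma \ref{lem:extension} applied to $F_C$. The ring $C$ is the filtered union of the rings $C_+[1/Q]$. So, after replacing $Q$ by a distinguished multiple, we may assume that $x'$ divides $Q$ in $C_+$, and that $F'\simeq F$ over $C_+[1/Q]$.

The map $S[1/h][t]\to C_+[1/h]$ and the element $Q$ satisfy the hypotheses of (F2). Indeed, $Q$ is a nonzerodivisor in $S[t]$ and in $C_+$, being a unit in $\widehat C$, and $S[t]/Q^n\simeq C_+/Q^n$ for all $n$. Both properties survive inverting $h$. We can therefore glue $F'$ and $F|_{C_+[1/h]}$ to a bundle on $\mA^1_{S[1/h]}$ which agrees with $F'$ off $V(Q)$. Using $F'$ again, we extend it to $\mP^1_{S[1/h]}$.

The resulting bundle is trivial along $t=\infty$, and its restriction to $t=0$ is $E|_{S[1/h]}$. We conclude by Lemma \ref{lem:P1}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arcs}]
If $h(\delta)\ne0$ for an arc $\delta$, then $h(\delta)$ is a unit of $k\ls{t}$. So triviality over $S[1/h]$ implies triviality along $\delta$. In particular (c) implies (a).

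Assume that $E$ is trivial along $\gamma$, and let $\delta$ be any arc. The map $k\ps{x,y}\to k\ps{t}$ given by $-\gamma$ is finite, so its kernel contains some $h\neq0$. Since $k$ is infinite, there are a nonzero $v\in k^2$ and a linear form $\ell$ with
\[h(tv)\ne0,\qquad \ell(v)=0,\qquad\ell(\delta)\ne0 .\]
By Proposition \ref{prop:translation}, $E$ is trivial over $S[1/h]$, and hence along the arc $tv$. By the same proposition it is then trivial over $S[1/\ell]$, and hence along $\delta$. So (a) implies (b).

Finally assume (b), and let $h$ be a nonzero non-unit. Apply Proposition \ref{prop:translation} to an arc $\gamma$ such that $-\gamma$ is a branch of $h$. This gives (c).
\end{proof}

\section{Comparison and descent for arbitrary $G$}

\subsection{Comparison of quotient and geometric Grassmannians}
An element of $G(B_1)$ is a trivialization over $B_1$ of the trivial bundle on $B_0$. The automorphism group $G(B_0)$ of that bundle acts freely on these trivializations, since $B_0\subset B_1$. So $\Gq(R)$ is equivalent to the full subgroupoid of $\Gg(R)$ on which the underlying bundle is trivial.

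\begin{thm}\label{thm:comparison}
For each of the five pairs of Definition \ref{def:grass} and every ring $R$, the map $\Gq(R)\to\Gg(R)$ is an equivalence.
\end{thm}
\begin{proof}
We must show that a bundle on $B_0$ which is trivial over $B_1$ is trivial.

\subsubsection*{The pair $(A,K)$}
By Lemma \ref{lem:gluing}, the bundle extends to a bundle $E$ on $U_R$ which is trivial over $O$. A branch of $f$ factors through $\Spec O$, so $E$ is trivial along it. By Theorem \ref{thm:arcs}, $E$ is trivial over $S[1/f]=A$.

\subsubsection*{The pair $(O,K)$}
Use Lemma \ref{lem:branches}, and apply Lemma \ref{lem:P1}(iii) with $B=R\ls{t}$.

\subsubsection*{The pairs $(S,O)$ and $(S,K)$}
We first show that
\begin{equation}\label{eq:curve}
\text{a bundle on $S/f$ which is trivial over $O/f$ is trivial.}
\end{equation}
Pull the bundle back along the map $S/f\to R\ps{t}$ given by a branch. The result is trivial over $R\ls{t}$, so it is trivial by Lemma \ref{lem:P1}(iii). Setting $t=0$, we see that the original bundle is trivial modulo $(x,y)$. Now \eqref{eq:curve} follows from (F1).

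Since $S$ is $f$-adically complete, \eqref{eq:curve} and (F1) settle the pair $(S,O)$. The pair $(S,K)$ follows from the pairs $(O,K)$ and $(S,O)$.

\subsubsection*{The pair $(O^{(2)},K)$}
We are given a bundle $E_1$ on $O$, a bundle $E_2$ on $S/f$, and an isomorphism between them over $O/f$, with $E_1$ trivial over $K$. By the case $(O,K)$, the bundle $E_1$ is trivial. So $E_2$ is trivial by \eqref{eq:curve}. A section of $E_2$ induces a section of $E_1$ over $O/f$, which lifts to $O$ by (F1). The two sections are compatible, so they trivialize the triple.
\end{proof}

\begin{rem}\label{rem:sharp}
Both smoothness assumptions are needed.

Suppose $k$ has characteristic $p>0$, and take $G=\alpha_p$ and $f=y^2-x^3$. Then $O(k)=k\ls{t}\ps{s}$ and $O^{(2)}(k)=k\ps{t^2,t^3}+s\,O(k)$. The latter ring contains $t^p$ but not $t$. So the $\alpha_p$-torsor of $p$-th roots of $t^p$ is nontrivial, although it becomes trivial over $K(k)$.

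Suppose next that the characteristic is not $2$, and let $X$ have completed local ring $\Lambda=k\ps{a^2,ab,b^2}$ at $Z$. The element $f=a^4-b^6$ is prime in $\Lambda$, because $(a,b)\mapsto(-a,-b)$ exchanges its two factors $a^2\pm b^3$. Hence $\Pic(\Lambda[1/f])$ is the class group $\mathbb Z/2$ of $\Lambda$, while $K(k)$ is a field. So the comparison for $\Gq^L$ fails for $G=\Gm$.
\end{rem}

\subsection{The sheaf property}

\begin{thm}\label{thm:sheaf}
Each of the five presheaves \eqref{eq:five} is an fpqc sheaf.
\end{thm}

\begin{lem}\label{lem:stacks}
The functors sending $R$ to $\Bun(S)$, $\Bun(S/f)$, $\Bun(U_R)$, $\Bun(O/f^n)$ and $\Bun(O)$ are fpqc stacks.
\end{lem}
\begin{proof}
By (F1), the first two are limits of functors $R\mapsto\Bun(\Lambda\otimes_kR)$ with $\Lambda$ finite over $k$. These are stacks by ordinary descent.

For the next two we apply (F4) to $B=\Lambda\otimes_kR$. The choice $\Lambda=k[x,y]$, $J=(x,y)$ gives the scheme $U_R$. The choice $\Lambda=k\ps{x,y}/f^n$, $J=(x)$ gives $\Spec O/f^n$. So vector bundles and perfect complexes on these schemes satisfy fpqc descent in $R$.

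A bundle is the same as an exact $k$-linear tensor functor from finite dimensional representations of $G$ to vector bundles \cite{Saa}. Tensor functors and their isomorphisms descend because vector bundles do. Exactness also descends: a short exact sequence of representations gives a perfect complex which vanishes after the cover, and therefore vanishes.

Finally $\Bun(O)=\varprojlim\Bun(O/f^n)$ by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
By Theorem \ref{thm:comparison} it suffices to show that each $\Gg$ is an fpqc stack. Lemma \ref{lem:gluing} gives
\[\Gg^L(R)\simeq\Bun(U_R)\times_{\Bun(O)}\{*\}.\]
So $\Gg^L$ is a fiber product of stacks, by Lemma \ref{lem:stacks}. The same holds for $\Gg^J$ by definition.

In the other three cases $B_1=K$, and $\Bun(B_0)$ is a stack by Lemma \ref{lem:stacks}. It remains to descend the trivialization over $K$. The functor $K$ commutes with finite products. For $R\to R'$ faithfully flat, the diagram
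\[K(R)\longrightarrow K(R')\rightrightarrows K(R'\otimes_RR')\]
is an equalizer, as one sees coefficient by coefficient in \eqref{eq:coordinates}. A bundle on $K(R)$ is an affine scheme, so its sections descend.
\end{proof}

\section{Ind-representability at an arbitrary flag for solvable $G$}\label{sec:solvable}

Let $B_0\subset B_1$ be ring-valued functors of $R$. A \emph{system of representatives} for $G$ and $(B_0,B_1)$ is an ind-affine ind-scheme $\Sigma$ with a morphism $\Sigma\to G(B_1)$, such that $\Sigma(R)\to G(B_1)/G(B_0)$ is bijective for all $R$.

\begin{thm}\label{thm:solvable}
If $G^0$ is solvable, then each of the five pairs of Definition \ref{def:grass} admits a system of representatives. In particular the five Grassmannians are ind-affine ind-schemes.
\end{thm}

We will use the following transitivity. If $\Sigma$ and $\Sigma'$ are systems of representatives for $(B_1,B_2)$ and $(B_0,B_1)$ respectively, then multiplication makes $\Sigma\times\Sigma'$ into one for $(B_0,B_2)$.

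\subsection{Reduction to the multiplicative group}
This step follows \cite[Lemma 1.10]{MMV}. Let $H\subset G$ be a smooth normal subgroup such that $G\to G/H$ has a section $\sigma$ as a map of schemes. Suppose that $\Sigma_{G/H}$ and $\Sigma_H$ are systems of representatives for $G/H$ and $H$.

Let $g\in G(B_1)$. Its image in $(G/H)(B_1)$ is uniquely $ca$ with $c\in\Sigma_{G/H}(R)$ and $a\in(G/H)(B_0)$. Then $\sigma(c)^{-1}g\,\sigma(a)^{-1}\in H(B_1)$ is uniquely $c'a'$ with $c'\in\Sigma_H(R)$ and $a'\in H(B_0)$. Every element of $G(B_0)$ is uniquely of the form $a'\sigma(a)$. So $(c,c')\mapsto\sigma(c)c'$ is a system of representatives for $G$.

If $G^0$ is solvable, then $G$ is built by such extensions from the finite group $G/G^0$ and copies of $\Gm$ and $\Ga$. For $\Ga$, the identifications \eqref{eq:coordinates} reduce the theorem to the case $f=y$, which is \cite[Lemma 1.9]{MMV}.

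Now let $G$ be finite and constant. The idempotents of $R\ls{t}$ lie in $R$ \cite[Corollary 1.4]{Ces}. So Lemma \ref{lem:branches} gives $G(O)=G(K)=G(R)^r$. For $B_0=S$, $A$ or $O^{(2)}$, the subgroup $G(B_0)$ is the diagonal. Indeed, the equality of two components in $G(R)$ can be tested on the residue fields of $R$. When $R$ is a field, $S$ and $A$ are domains and $O^{(2)}$ is local, so their spectra are connected. Thus in every case a finite set of coset representatives will do.

\subsection{The case of $G=\Gm$}
Put $O_0=S+\fred O$. We have a chain of rings
\[S\subset O^{(2)}\subset O_0\subset O\subset K .\]
By transitivity, the first three steps below settle all five pairs except $(A,K)$.

\subsubsection{The pair $(O,K)$}
By Lemma \ref{lem:branches} this pair is a product of $r$ copies of the pair for $f=y$. That case is part of \cite[Theorem 1.7]{MMV}.

\subsubsection{The pair $(O_0,O)$}
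Put $\overline S=S/\fred$ and $\widetilde S=R\ps{t}^r$, so that
\[\overline S\subset\widetilde S\subset R\ls{t}^r=O/\fred .\]
The ring $O_0$ is the preimage of $\overline S$ in $O$. By Lemma \ref{lem:branches}, the map $O\to O/\fred$ has a functorial ring section. So it is enough to treat the pair $(\overline S,R\ls{t}^r)$. The pair $(\widetilde S,R\ls{t}^r)$ is covered by \cite[Lemma 1.2]{MMV}, which leaves $(\overline S,\widetilde S)$.

Choose $N\ge1$ with $x^N\widetilde S(k)\subset\overline S(k)$. Let $\Lambda\subset\widetilde\Lambda$ be the quotients of $\overline S(k)\subset\widetilde S(k)$ by $x^N\widetilde S(k)$. These are finite $k$-algebras. The rings $\overline S$ and $\widetilde S$ are obtained from their values on $k$ by tensoring with $R\ps{x}$ over $k\ps{x}$. Hence
\[\widetilde S^\times/\overline S{}^\times=(\widetilde\Lambda\otimes R)^\times/(\Lambda\otimes R)^\times .\]
The unit groups of $\Lambda$ and $\widetilde\Lambda$ are the algebraic groups $\Gm\times V\subset\Gm^r\times\widetilde V$. Here $\Gm$ is embedded diagonally, and $V=1+\operatorname{rad}\Lambda$ and $\widetilde V=1+\operatorname{rad}\widetilde\Lambda$ are smooth, connected and unipotent. The quotient $\Gm^{r-1}\times\widetilde V/V$ is affine. The projection onto it has a section, since $V$-torsors on affine schemes are trivial. Composing with a $k$-linear section of $\widetilde S(k)\to\widetilde\Lambda$ gives a system of representatives in $\widetilde S^\times$.

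\subsubsection{The pairs $(O^{(2)},O_0)$ and $(S,O_0)$}
Choose a sequence $g_0=\fred$, $g_{n+1}=g_nq_n$, with each $q_n\in\{p_1,\dots,p_r\}$, which passes through $f,f^2,f^3,\dots$. Put
\[O_n=S+g_nO,\qquad N_n=\bigoplus_{0\le j<\deg q_n}y^j\,x^{-1}R[x^{-1}]\ \subset O .\]
The ring $O/q_n$ is free over $R\ls{x}$ on the $y^j$ with $j<\deg q_n$. Hence $O=N_n\oplus(S+q_nO)$.

The ring $S/g_n$ is free over $R\ps{x}$, so $S\cap g_nO=g_nS$. It follows that
\[O_n^\times=S^\times\cdot(1+g_nO),\qquad (1+g_nO)\cap O_{n+1}^\times=1+g_n(S+q_nO).\]
Since $q_n$ divides $g_n$, the map $1+g_na\mapsto a\bmod q_n$ is a group homomorphism from $1+g_nO$ to $O/q_n$. Therefore $O_n^\times/O_{n+1}^\times\simeq O/(S+q_nO)$, and $1+g_nN_n$ is a system of representatives for $(O_{n+1},O_n)$. As $O^{(2)}$ is one of the $O_n$, transitivity settles $(O^{(2)},O_0)$.

For $(S,O_0)$ consider the map
\[\prod_{n\ge0}N_n\longrightarrow O_0^\times,\qquad (a_n)\longmapsto\prod_{n\ge0}(1+g_na_n),\]
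where the product converges $f$-adically. The source is an ind-affine ind-scheme, because bounding the degree in $x^{-1}$ of each $a_n$ cuts out an affine scheme. Let $b\in O_0^\times$. There is a unique sequence $(a_n)$ such that $b\prod_{i<n}(1+g_ia_i)^{-1}\in O_n^\times$ for all $n$. The tail $\prod_{i\ge n}(1+g_ia_i)$ lies in $O_n^\times$. So this condition says that $b\prod_{i\ge0}(1+g_ia_i)^{-1}$ lies in $\bigcap_nO_n^\times$, which is $S^\times$ by \eqref{eq:coordinates}. Hence the map above is a system of representatives.

\subsubsection{The pair $(A,K)$}
Let $\mathcal P(R)\subset\Pic(U_R)$ be the group of line bundles that satisfy the conditions of Theorem \ref{thm:arcs}. \emph{This functor does not depend on $f$.} By Theorem \ref{thm:arcs}, Lemma \ref{lem:branches} and (F1), it consists of the line bundles that are trivial over both $A$ and $O$. Lemma \ref{lem:gluing} then gives $\mathcal P=K^\times/O^\times A^\times$. Since $O\cap A=S$, we obtain an exact sequence of presheaves
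\begin{equation}\label{eq:picard}
1\longrightarrow O^\times/S^\times\longrightarrow K^\times/A^\times\longrightarrow\mathcal P\longrightarrow1 .
\end{equation}

We compute $\mathcal P$ by taking $f=y$. In that case \cite[\S1.3.5]{MMV} shows that $K^\times/A^\times$ is the direct product of $O^\times/S^\times$ and the group
\[\Sigma^{L,-}(R)=\{1+\varepsilon:\ \varepsilon\in x^{-1}y^{-1}R[x^{-1},y^{-1}]\text{ nilpotent}\}.\]
Hence $\mathcal P\simeq\Sigma^{L,-}=\varinjlim_n\Spec R_n$, where
\[R_n=k[c_{ij}:1\le i,j\le n]/(c_{ij}^{\,n})\]
and $c_{ij}$ is the coefficient of $x^{-i}y^{-j}$ in $\varepsilon$.

Now return to an arbitrary $f$. The maps $O(R_{n+1})\to O(R_n)$ and $A(R_{n+1})\to A(R_n)$ are surjective with nilpotent kernel, so they are surjective on units. We can therefore choose, by induction, lifts $\tau_n\in K(R_n)^\times$ of the tautological elements of $\mathcal P(R_n)$ such that $\tau_{n+1}$ maps to $\tau_n$. They define a section $\tau\colon\mathcal P\to K^\times$ of presheaves of sets.

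Let $\Sigma$ be a system of representatives for $(S,O)$. By \eqref{eq:picard}, the map $\mathcal P\times\Sigma\to K^\times$, $(L,c)\mapsto\tau(L)c$, is a system of representatives for $(A,K)$. This completes the proof of Theorem \ref{thm:solvable}. \qed

\section{Non-solvable groups}

In this section $G^0$ is not solvable. Let $T\subset G^0$ be a maximal torus. It maps isomorphically onto a maximal torus of the reductive group $\overline G{}^0$, with the same Weyl group. Let $\lambda\colon\Gm\to T$ be the sum of the positive coroots of $\overline G{}^0$. Let $w\in G^0(k)$ normalize $T$ and represent the longest element of the Weyl group. Then $\lambda$ is nontrivial and $w\lambda w^{-1}=\lambda^{-1}$.

\subsection{The Grassmannians are not ind-affine}

\begin{prop}\label{prop:notaffine}
None of the five Grassmannians admits a monomorphism to an ind-affine ind-scheme.
\end{prop}
\begin{proof}
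Consider the subgroups
\begin{align*}
P&=\{g\in G^0:\ \lim_{a\to0}\lambda(a)^{-1}g\lambda(a)\text{ exists}\},\\
H&=\{g\in G^0:\ \lim_{a\to0}\lambda(a)g\lambda(a)^{-1}=1\}.
\end{align*}
The product $HP$ is open and dense in $G^0$ \cite[Proposition 2.1.8]{CGP}.

We claim that every right $P$-invariant regular function $\varphi$ on $G^0$ is constant. Decomposing into weights, we may assume that $\varphi\ne0$ and $\varphi(\lambda(a)g)=a^m\varphi(g)$. For $g\in H$ we have $\varphi(\lambda(a)g\lambda(a)^{-1})=a^m\varphi(g)$, and the left side tends to $\varphi(1)$ as $a\to0$. Since $\varphi|_H\neq0$, we get $m\ge0$. The function $g\mapsto\varphi(wg)$ has weight $-m$, so $m=0$. Then $\varphi=\varphi(1)$ on $HP$, which proves the claim.

Let $\pi=f$ for the pair $(O,K)$, and $\pi=x$ for the other pairs. Then $\pi$ is a non-unit of $B_0(k)$ and a unit of $B_1(k)$. The morphism
\[\theta\colon G^0\longrightarrow\Gq,\qquad g\longmapsto g\lambda(\pi)\,G(B_0),\]
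is right $P$-invariant. We have $\theta(w)\ne\theta(1)$, since $\lambda(\pi)^{-1}w\lambda(\pi)=w\lambda(\pi)^2\notin G(B_0(k))$. The composite of $\theta$ with a monomorphism to an ind-affine ind-scheme would factor through an affine subscheme. It would then be constant by the claim, a contradiction.
\end{proof}

\subsection{Bundles on iterated Laurent series do not descend}
Let $R=k[u]$, and consider the Zariski cover given by
\[R_0=k[u,(u-1)^{-1}],\qquad R_1=k[u,u^{-1}],\qquad R_{01}=R_0\otimes_RR_1 .\]

\begin{thm}\label{thm:nodescent}
There is an element $g\in G(R_{01}\ps{x}\ls{y})$ such that the descent datum formed by the two trivial bundles and the transition function $g$ comes neither from a bundle on $R\ps{x}\ls{y}$ nor, after base change, from a bundle on $R\ls{x}\ls{y}$.
\end{thm}
\begin{proof}
Let $V$ be an irreducible representation of $G$ on which $\lambda$ acts nontrivially, for instance a suitable composition factor of a faithful representation. By Clifford's theorem, $V|_{G^0}$ is a sum of irreducible representations of equal dimension. The $\lambda$-weights of each of them are symmetric about $0$, because of $w$. So their common dimension is greater than $1$, and hence each highest weight pairs positively with $\lambda$. We conclude that \emph{every nonzero $G^0$-stable subspace of $V$ has both positive and negative $\lambda$-weights}. Let $\mathrm{pr}_+$ and $\mathrm{pr}_-$ be the projections of $V$ onto the sums of the positive and of the negative weight spaces.

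The field $k\ls{z}$ has infinite transcendence degree over $k(z)$. Send a system of \'etale coordinates of $G^0$ at $1$ to elements of $zk\ps{z}$ that are algebraically independent over $k(z)$. This gives a point $b(z)\in G^0(k\ps{z})$ at which no nonzero element of $k[z]\otimes k[G^0]$ vanishes. Put
\[b_i=b\Big(\frac{x}{u-i}\Big)\in G(R_{01}\ps{x})\quad(i=0,1),\qquad g=b_0^{-1}\lambda(y)\,b_1 .\]

We claim that, for both signs,
\begin{equation}\label{eq:generic}
\mathrm{pr}_\pm(b_iv)\ne0\qquad\text{for every nonzero }v\in V\otimes R_i\ls{x}.
\end{equation}
We treat $i=0$. The case $i=1$ is the same with $u-1$ in place of $u$. Multiplying by a power of $x$, we may assume $v\in V\otimes R_0\ps{x}\subset V\otimes k\ps{u,x}$. Put $z=x/u$ and work in $k\ls{u}\ps{x}=k\ls{u}\ps{z}$, which contains both $R_{01}\ps{x}$ and $k\ps{u,z}$. Substituting $x=uz$ gives $v=\sum_{j\ge0}u^jc_j(z)$, where each $c_j\in V[z]$ is a \emph{polynomial}. Suppose $\mathrm{pr}_\pm(b_0v)=0$. Then $\mathrm{pr}_\pm(b(z)c_j(z))=0$ for all $j$. By the choice of $b$, the $G^0$-stable subspace generated by the coefficients of $c_j$ is killed by $\mathrm{pr}_\pm$. This subspace must be zero, so $v=0$. This proves \eqref{eq:generic}.

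A bundle on $R\ps{x}\ls{y}$ inducing the descent datum would give one on $R\ls{x}\ls{y}$. So suppose the latter exists. The vector bundle associated with $V$ is a nonzero projective module. A nonzero element of it gives nonzero vectors $v_i\in V\otimes R_i\ls{x}\ls{y}$ with $v_0=gv_1$, that is,
\[b_0v_0=\lambda(y)\,b_1v_1 .\]
Let $n_i$ be the $y$-adic order of $v_i$, which is also that of $b_iv_i$. By \eqref{eq:generic}, the leading coefficient of $b_1v_1$ has a nonzero component of negative weight. Hence $\lambda(y)b_1v_1$ has order less than $n_1$, so $n_0<n_1$. Likewise the leading coefficient of $b_0v_0$ has a nonzero component of positive weight. Hence $b_1v_1=\lambda(y)^{-1}b_0v_0$ has order less than $n_0$, so $n_1<n_0$. This is a contradiction.
\end{proof}

\end{document}
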